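\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}{\overline{\mu}}

\title{Symmetry breaking for the lattice free field\\ with disordered pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a lattice Gaussian free field pinned by a random substrate
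chooses one side of the substrate in a whole neighbourhood of the localization
threshold. This holds in all dimensions $d\ge2$ and for all non-degenerate
i.i.d.\ disorder. In particular, part of the localized phase has long range
order, in contrast to the homogeneous model. The main step excludes macroscopic
sign walls at the critical point.
\end{abstract}

\section{Introduction}

An arbitrarily weak attraction to a flat substrate changes a random interface
drastically. The interface becomes localized, and the slowly decaying
correlations of the free field are replaced by exponentially decaying ones. This
\emph{mass generation} has been studied in detail; see \cite{BB,BV,IV} and the
survey \cite{Ve}. Much less is known for a \emph{disordered} substrate, which
attracts the interface at some sites and repels it at others. The standard model
is the free field $\phi$ in a box of $\ZZ^d$ with zero boundary values,
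reweighted by
\begin{equation}\label{model}
\exp\Big(\sum_x\big(\beta\omega_x-\lambda(\beta)+h\big)1_{[-1,1]}(\phi_x)\Big),
\qquad \lambda(\beta)=\log\EE e^{\beta\omega_0},
\end{equation}
with i.i.d.\ variables $\omega_x$ and $\beta>0$.

After first results of Coquille and Mi{\l}o\'s \cite{CM}, the free energy of
this model was analysed by Giacomin and Lacoin \cite{GL1} for $d\ge3$ and by
Lacoin \cite{La} for $d=2$. It is positive exactly for $h>0$, and this range is
called the localized phase. For $d\ge3$, Giacomin and Lacoin \cite{GL2} also
determined the typical distance from the substrate. If $h>0$ is small, then at
most sites
\begin{equation}\label{height}
|\phi_x|\approx u_h:=\sqrt{2G(0,0)\log(1/h)},
\end{equation}
where $G(0,0)$ is the variance of the free field on $\ZZ^d$.

This description concerns $|\phi|$ only and leaves a basic question open. Does
the interface stay on one side of the substrate, or is it a patchwork of regions
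at the heights $u_h$ and $-u_h$? A patchwork would be compatible with decay of
correlations, as in the homogeneous model. The other alternative means that the
symmetry $\phi\mapsto-\phi$ is broken. The free energy does not decide the
question, because a wall between the two signs has a cost of surface order only.

We show that the symmetry is broken. Theorem~\ref{main} says that for $d\ge2$,
$\varepsilon\in(0,\frac12)$ and $M>0$ there is $h_0>0$ with the following
property. For $h\le h_0$ and almost every realization of the disorder, each of
the two events
$$
\{\phi>M\mbox{ on a fraction }1-\varepsilon\mbox{ of the box}\},\quad
\{\phi<-M\mbox{ on a fraction }1-\varepsilon\mbox{ of the box}\}
$$
has a probability that tends to $\frac12$ as the box grows. As a consequence,
the covariance of $\phi_x$ and $\phi_y$, averaged over the disorder, does not
decay at all (Corollary~\ref{lro}).

Our starting point is that, given $|\phi|$, the signs form a ferromagnetic Ising
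model, and that $|\phi|$ satisfies the FKG inequality for every realization of
the disorder. We recall this in Section~\ref{signs}. It reduces the problem to
showing that one sign dominates in a \emph{single} large box of side $L$. Such a
statement is open in $h$, so we may put $h=0$. At that point the average over
the disorder of the weight \eqref{model} equals $1$.

The difficulty is that the zero boundary condition already costs an amount of
order $L^{d-1}$, which is as much as a wall. We therefore cancel the boundary
cost without computing it. In Section~\ref{apriori} we use crude bounds to find
a thin shell near the boundary on which $\phi$ rarely touches or crosses the
substrate. In Section~\ref{walls} we fold the field to the positive side on this
shell and lift it. This shows that averaging over the disorder inside the shell
gains at most a factor $\exp(L^{d-1-c})$. A wall inside the shell loses much
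more, either through its Gaussian energy or through its contacts with the
disorder. Finally, Section~\ref{result} passes from one box to all boxes and
compares the outcome with earlier work.

\section{The set-up}\label{setup}

Let $d\ge2$ and $\Lambda_N:=\{1,\dots,N\}^d$. For finitely supported functions
on $\ZZ^d$ we put
$$
\en(f,g):=\sum_e\nabla_ef\,\nabla_eg,\qquad \en(f):=\en(f,f),
$$
where $e$ runs through the nearest neighbour edges, each with a fixed
orientation. For finite $\Lambda\subset\ZZ^d$, the \emph{free field}
$\bP_\Lambda$ is the probability measure on $\RR^\Lambda$ with density
proportional to $e^{-\en(\phi)/2}$. Here $\phi=0$ outside $\Lambda$. We write
$\bE_\Lambda$ for its expectation and $G_\Lambda$ for its covariance. The
substrate is described by
\begin{itemize}
\item a width $a>0$ and a parameter $h\in\RR$;
\item i.i.d.\ weights $W_x>0$, $x\in\ZZ^d$, with law $\PP$, such that
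$\EE W_0=1$ and $\PP(W_0=1)<1$.
\end{itemize}
A site $x\in\Lambda$ is a \emph{contact} if $|\phi_x|\le a$. Let $\chi_x$ be the
indicator of this event and $\cC=\cC(\phi)$ the set of contacts. With
$W(F):=\prod_{x\in F}W_x$, the \emph{pinning measure} is
$$
\mu_{\Lambda,h}(d\phi):=\frac1{Z_{\Lambda,h}}\,e^{h|\cC|}\,W(\cC)\,\bP_\Lambda(d\phi),
$$
where $Z_{\Lambda,h}$ is the normalizing constant. We denote its average over
the disorder by $\av_{\Lambda,h}:=\EE\mu_{\Lambda,h}$. The model \eqref{model}
is the case $a=1$, $W_x=e^{\beta\omega_x-\lambda(\beta)}$. No further moment
assumption will be needed.

We use the following standard properties of the free field; see \cite{Le} for
(G2) and \cite{LL} for (G3) and (G4). For large $L$ put
$$
v:=\log L\quad\mbox{if }d=2,\qquad v:=1\quad\mbox{if }d\ge3 .
$$
\begin{itemize}
\item[(G1)] Let $Q\subset\Lambda$. Given $\phi$ outside $Q$, the field in $Q$ is
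$u+\psi$, where $u$ is the harmonic extension of the boundary values and $\psi$
has law $\bP_Q$.
\item[(G2)] If $|F(\phi)-F(\phi')|^2\le b\,\en(\phi-\phi')$ for all
$\phi,\phi'$, then $\bP_\Lambda(F\ge\bE_\Lambda F+t)\le e^{-t^2/2b}$ for $t>0$.
If $F$ is linear, its variance is at most $b$.
\item[(G3)] If $\Lambda\subset\Lambda_L$, then
$G_\Lambda(x,y)\le Cv(1+|x-y|)^{2-d}$. If $\Lambda$ is the cube of radius
$s\ge2$ around $x$, then $G_\Lambda(x,x)\ge c\log s$ for $d=2$ and
$G_\Lambda(x,x)\ge c$ for $d\ge3$.
\item[(G4)] If $u$ is harmonic and $|u|\le1$ in the cube of radius $s$ around
$x$, then $|\nabla_eu|\le C/s$ for the edges at $x$.
\end{itemize}
By (G3) and a union bound,
\begin{equation}\label{max}
\bP_Q\big(\max|\phi|\le\tfrac12\log^2L\big)\ge\tfrac12
\qquad\mbox{for }Q\subset\Lambda_L\mbox{ and large }L .
\end{equation}

We also need three facts about the graph $\Lambda_m$. A set is called
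$*$-connected if it is connected when sites at $\ell^\infty$-distance $1$ count
as neighbours.
\begin{itemize}
\item[(P)] Poincar\'e inequality:
$\min_{t\in\RR}\sum_{x\in\Lambda_m}(f_x-t)^2\le Cm^2\sum_{e\subset\Lambda_m}(\nabla_ef)^2$.
\item[(I)] Isoperimetry \cite{BL}: if $U\subset\Lambda_m$ and $|U|\le m^d/2$,
then at least $c|U|^{(d-1)/d}$ edges of $\Lambda_m$ leave $U$.
\item[(S)] Separation \cite{DP,Ti}: if $F\subset\Lambda_m$ separates two sites
of $\Lambda_m\setminus F$ in $\Lambda_m$, then one of the $*$-components of $F$
separates them.
\end{itemize}

\section{Absolute values and sign clusters}\label{signs}

This section adapts known tools. The coupling of the free field with a random
cluster model is described by Lupu and Werner \cite{LW}. For the FKG property of
absolute values of height functions see Lammers and Ott \cite{LO}.

Write $\rho_x:=|\phi_x|$ and $\sigma_x:=\operatorname{sign}\phi_x$. The density
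of $\mu_{\Lambda,h}$ is proportional to
\begin{equation}\label{density}
\prod_{x\in\Lambda}g_x(\rho_x)\cdot\exp\Big(\sum_{\{x,y\}}\phi_x\phi_y\Big),
\qquad g_x(r):=e^{-dr^2}\big(e^hW_x\big)^{1_{\{r\le a\}}},
\end{equation}
where the sum is over edges. Given $\rho$, the signs therefore form an Ising
model with couplings $\rho_x\rho_y$. Given $\phi$, we declare the edges
$\{x,y\}$ \emph{open} independently, with probabilities
$1-\exp(-2(\phi_x\phi_y)_+)$. We call the resulting edge configuration $\eta$
and use $\mu_{\Lambda,h}$ for the joint law as well. This is the Edwards--Sokal
coupling \cite[Section 1.4]{Gr}, so that
\begin{itemize}
\item given $\rho$, the configuration $\eta$ is a free random cluster model with
cluster weight $2$ and edge parameters $1-e^{-2\rho_x\rho_y}$;
\item given $(\rho,\eta)$, the sign is constant on each open cluster, and the
signs of the clusters are independent and symmetric.
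\end{itemize}

\begin{lemma}\label{mono}
Fix the disorder. Let $\Lambda'\subset\Lambda$ and $h\le h'$. Then
$\mu_{\Lambda',h'}(F)\le\mu_{\Lambda,h}(F)$ for every nonnegative increasing
function $F$ of $(\rho,\eta)$.
\end{lemma}

\begin{proof}
By the comparison inequality for random cluster measures
\cite[Theorem 3.21]{Gr}, the conditional expectation of $F$ given $\rho$ is an
increasing function of $\rho$. It is the same function for all $\Lambda$ and
$h$. So we may assume that $F$ depends on $\rho$ only. Since
$F(\rho)\ge F(\rho1_{\Lambda'})$, we may even assume that it depends only on the
restriction $\rho'$ of $\rho$ to $\Lambda'$.

The density of $\rho$ is proportional to $I(\rho)\prod_xg_x(\rho_x)$, where
$I(\rho):=\sum_\sigma\exp(\sum\rho_x\rho_y\sigma_x\sigma_y)$. For $x\ne y$,
$$
\frac{\partial^2\log I}{\partial\rho_x\partial\rho_y}
=1_{\{x\sim y\}}\langle\sigma_x\sigma_y\rangle
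+\sum_{z\sim x,\ z'\sim y}\rho_z\rho_{z'}
\big(\langle\sigma_x\sigma_z\sigma_y\sigma_{z'}\rangle
-\langle\sigma_x\sigma_z\rangle\langle\sigma_y\sigma_{z'}\rangle\big),
$$
with $\langle\cdot\rangle$ the Ising expectation. This is nonnegative by
Griffiths' inequalities. Hence the law of $\rho'$ under $\mu_{\Lambda',h'}$
satisfies the FKG lattice condition, and increasing functions are positively
correlated \cite{Pr}. It also follows that $I(\rho',\rho'')/I(\rho',0)$ is
increasing in $\rho'$ for each $\rho''\ge0$ on $\Lambda\setminus\Lambda'$. The
density of the law of $\rho'$ under $\mu_{\Lambda,h}$ with respect to its law
under $\mu_{\Lambda',h'}$ is proportional to
$$
e^{(h-h')|\cC\cap\Lambda'|}\int\frac{I(\rho',\rho'')}{I(\rho',0)}
\prod_{x\in\Lambda\setminus\Lambda'}g_x(\rho''_x)\,d\rho'' .
$$
This is increasing in $\rho'$, and the claim follows.
\end{proof}

\section{A priori bounds at the critical point}\label{apriori}

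In this section and the next we take $h=0$ and $\Lambda=\Lambda_L$ with $L$
large, and we drop these indices. We fix $\delta\in(0,\frac1{20})$. Positive
constants $c,C$ may depend on $d$, $a$, $\delta$ and the law of $W_0$. For an
event $A$ we put
$$
Z(A):=\bE\big[1_AW(\cC)\big],\qquad\mbox{so that}\qquad
\mu(A)=Z(A)/Z,\quad \EE Z(A)=\bP(A).
$$
An event $A$, depending on $L$, is called \emph{negligible} if $\av(A)\to0$ as
$L\to\infty$.

\begin{lemma}\label{crude}
For every realization of the disorder, $Z\ge\exp(-CL^{d-1}\log^4L)$. In
particular, $A$ is negligible if $\bP(A)\le\exp(-L^{d-1+c})$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $t:=(\log^2L)1_\Lambda$ and $H:=\{\max|\phi|\le\frac12\log^2L\}$. Fields in
$t+H$ have no contacts. As $H=-H$, we get
$$
Z\ge\bP(t+H)=e^{-\en(t)/2}\,\bE\big[1_H\cosh\en(\phi,t)\big]\ge\tfrac12e^{-\en(t)/2}
$$
from \eqref{max}, and $\en(t)=2dL^{d-1}\log^4L$.
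\end{proof}

The next lemma is the only place where we use that the disorder is not constant.
It is a simple instance of the change of measure method for disordered pinning
models \cite{DGLT,GL1}. Let $b:=\EE(W_0-1)_+>0$. For a finite set $B$ and $k>0$
define the disorder event
$$
\Omega(B,k):=\Big\{\#\{x\in B\mid W_x>1\}\le|B|\,\PP(W_0>1)+\tfrac12bk\Big\}.
$$

\begin{lemma}\label{tilt}
If $F\subset B$ and $|F|\ge k$, then both $\PP(\Omega(B,k)^c)$ and
$\EE[1_{\Omega(B,k)}W(F)]$ are at most $\exp(-b^2k^2/(2|B|))$.
\end{lemma}

\begin{proof}
Under the probability measure $W(F)\,d\PP$ the weights are still independent,
and the probability of $\{W_x>1\}$ is raised by $b$ for $x\in F$. Both bounds
now follow from Hoeffding's inequality.
\end{proof}

We call an edge $\{x,y\}$ a \emph{crossing} if $\phi_x\phi_y<0$.

\begin{prop}\label{few}
There is $\gamma=\gamma(d)\in(0,\frac18)$ such that, outside a negligible event,
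the total number of contacts and crossings is at most $L^{d-\gamma}$.
\end{prop}

\begin{proof}
Lemma~\ref{tilt} with $B=\Lambda$ and $k=L^{d-1/4}$, together with
Lemma~\ref{crude}, gives
$$
\av\big(|\cC|\ge L^{d-1/4}\big)\le\big(1+e^{CL^{d-1}\log^4L}\big)e^{-cL^{d-1/2}}\to0 .
$$

To count crossings, let $\tau^2:=(\log L)/(64d)$. Let $I_x$ be the indicator of
the event that the mean of $\phi$ over the neighbours of $x$ lies in
$[-2\tau,2\tau]$. Under $\bP$, given the field at all other sites, $\phi_x$ is
Gaussian with this mean and variance $1/(2d)$. So if $I_x=1$, the conditional
probability of a contact at $x$ is at least
$c\,e^{-d(2\tau+a)^2}\ge L^{-1/8}$. Since $1-e^{-1}\ge\frac12$, the conditional
expectation of $\exp(\frac12L^{-1/8}I_x-\chi_x)$ is at most $1$. The values at
the even sites are independent given those at the odd sites. Hence
$$
\bP\Big(\sum_{x\ \mathrm{even}}I_x\ge4L^{d-1/8},\ |\cC|\le L^{d-1/4}\Big)\le e^{-L^{d-1/4}},
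$$
and likewise for the odd sites. Thus $\sum_xI_x\le8L^{d-1/8}$ outside a
negligible event.

Call an edge \emph{steep} if $|\nabla_e\phi|>\tau$, and consider
$$
F(\phi):=\Big(\sum_e\big(|\nabla_e\phi|-\tau/2\big)_+^2\Big)^{1/2}.
$$
Each $\nabla_e\phi$ has variance at most $1$. Therefore
$\bE F^2\le CL^de^{-\tau^2/8}=CL^{d-\alpha}$ with $\alpha:=1/(512d)$. Moreover,
$|F(\phi)-F(\phi')|^2\le\en(\phi-\phi')$. By (G2) and Lemma~\ref{crude} we have
$F^2\le CL^{d-\alpha}$ outside a negligible event. In that case there are at
most $4F^2/\tau^2\le L^{d-\alpha}$ steep edges.

If $\{x,y\}$ is a crossing and no edge at $x$ is steep, then $|\phi_x|\le\tau$
and $I_x=1$. So there are at most $CL^{d-\alpha}$ crossings, and we can take
$\gamma=\alpha/2$.
\end{proof}

We now select the shell. Let $r(x)$ be the distance from $x$ to the complement
of $\Lambda$, and let $\Lambda(s):=\{x\mid r(x)>s\}$. Put
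$$
J:=\lceil L^{\gamma/2}\rceil,\qquad n:=\lfloor L^{d-1-\gamma/3}\rfloor .
$$
From now on $j$ runs through the integers with $\delta L\le j\le2\delta L-J$. We
define a shell, its interior and a ramp by
$$
S_j:=\{j\le r\le j+J\},\qquad Q_j:=\Lambda(j+J),\qquad
t_j:=\log^2L\cdot\min\Big\{1,\frac{(r-j)_+}{J}\Big\}.
$$
The outer boundary of $Q_j$ lies in $S_j$. So do both endpoints of every edge
with $\nabla_et_j\ne0$, and therefore
\begin{equation}\label{ramp}
\en(t_j)\le CL^{d-1-\gamma/2}\log^4L .
\end{equation}
Since $d\ge2$, the set $S_j$ is connected. A sign pattern on $S_j$ is thus
determined by its crossings and by one sign. Consequently,
\begin{equation}\label{patterns}
\#\{\mbox{sign patterns on }S_j\mbox{ with at most }n\mbox{ crossings}\}\le e^{Cn\log L}.
\end{equation}
Let $A_j$ be the event that the following three conditions hold. They involve
the field on $S_j$ only.
\begin{itemize}
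\item[(A1)] $S_j$ contains at most $n$ contacts and at most $n$ crossings.
\item[(A2)] $\en(|\phi|,t_j)\le L^{d-1-\gamma/5}$.
\item[(A3)] The harmonic extension $u_j$ of $\phi$ to $Q_j$ satisfies
$|u_j|\le L^{2/3}$ on $\Lambda(3\delta L)$.
\end{itemize}

\begin{prop}\label{shell}
The complement of $\bigcup_jA_j$ is negligible.
\end{prop}

\begin{proof}
We can choose $cL/J$ pairwise disjoint shells. By Proposition~\ref{few}, outside
a negligible event one of them contains at most $CJL^{d-1-\gamma}\le n$ contacts
and crossings. So (A1) holds for some $j$.

Suppose that (A1) holds. On an edge of $S_j$ that is not a crossing we have
$\nabla_e|\phi|=\theta_e\nabla_e\phi$, where $\theta_e$ is the common sign of
the endpoints. On a crossing, $|\nabla_e|\phi||\le|\nabla_e\phi|$, so that
$\nabla_e|\phi|\,\nabla_et_j\le\theta_e\nabla_e\phi\,\nabla_et_j$ for a suitable
$\theta_e=\pm1$. Hence
$$
\en(|\phi|,t_j)\le\sum_{e\subset S_j}\theta_e\nabla_e\phi\,\nabla_et_j .
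$$
By \eqref{patterns}, $\theta$ belongs to a fixed family of at most
$2^ne^{Cn\log L}$ sign vectors. For fixed $\theta$ the right hand side is a
centred Gaussian variable under $\bP$, with variance at most $\en(t_j)$. By
\eqref{ramp}, the $\bP$-probability that (A1) holds and (A2) fails is at most
$$
e^{Cn\log L}\exp\big(-cL^{d-1+\gamma/10}/\log^4L\big).
$$

For $x\in\Lambda(3\delta L)$, the variable $u_j(x)$ is centred Gaussian under
$\bP$, with variance $G_\Lambda(x,x)-G_{Q_j}(x,x)$. This difference is the
average of $G_\Lambda(\cdot,x)$ over the outer boundary of $Q_j$ with respect to
harmonic measure. By (G3) it is at most $CvL^{2-d}$. So (A3) fails with
$\bP$-probability at most $2L^d\exp(-cL^{d-2/3}/v)$.

We sum the last two bounds over $j$ and apply Lemma~\ref{crude}.
\end{proof}

\section{The cost of a wall}\label{walls}

Averaging $Z(A)$ over the disorder in $Q_j$ gives
$$
Z_j(A):=\bE\big[1_AW(\cC\setminus Q_j)\big].
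$$
This quantity still contains the full cost of the boundary layer. We first show
that on $A_j$ it cannot be much larger than $Z$.

\begin{lemma}\label{surgery}
If $W_x\le L^{d+1}$ for all $x\in S_j$, then
$$
Z\ge\exp\big(-2L^{d-1-\gamma/5}\big)\,Z_j(A_j).
$$
\end{lemma}

\begin{proof}
\emph{Folding.} Let $f$ be the density on $\RR^{S_j}$ of the field on $S_j$
under the measure $Z_j$. This measure has the form \eqref{density}, with
$W_x$ replaced by $1$ in $Q_j$. Expand the exponential in \eqref{density} and
integrate over the sites outside $S_j$. Odd powers integrate to zero and even
powers to positive numbers. So $f(\xi)$ equals $\prod_{x\in S_j}g_x(|\xi_x|)$
times a power series in $\xi$ with nonnegative coefficients. In particular
$f(\xi)\le f(|\xi|)$. By \eqref{patterns},
$$
Z_j(A_j)\le e^{Cn\log L}Z_j(A'),
$$
where
$$
A':=\big\{\phi\ge0\mbox{ on }S_j,\quad|\cC\cap S_j|\le n,\quad
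\en(\phi,t_j)\le L^{d-1-\gamma/5}\big\}.
$$
On $A'$ the harmonic extension to $Q_j$ is nonnegative. By (G1) and \eqref{max},
the event $A'':=A'\cap\{\phi\ge-\frac12\log^2L\mbox{ on }Q_j\}$ satisfies
$Z_j(A'')\ge\frac12Z_j(A')$.

\emph{Lifting.} Let $\phi\in A''$. Then $\phi+t_j$ has no contacts in $Q_j$, and
it agrees with $\phi$ outside $S_j\cup Q_j$. In $S_j$ its contacts form a subset
of those of $\phi$, because $\phi\ge0$ there. Thus
$$
W\big(\cC(\phi+t_j)\big)\ge L^{-(d+1)n}\,W\big(\cC(\phi)\setminus Q_j\big).
$$
The shift multiplies the Gaussian density by
$\exp(-\en(\phi,t_j)-\frac12\en(t_j))$. Therefore
$$
Z\ge Z(A''+t_j)\ge L^{-(d+1)n}\exp\big(-L^{d-1-\gamma/5}-\tfrac12\en(t_j)\big)Z_j(A'').
$$
Both $n\log L$ and $\en(t_j)$ are $o(L^{d-1-\gamma/5})$, and the claim follows.
\end{proof}

To describe walls we introduce
$$
\ell:=\lceil L^{\gamma/(10d)}\rceil,\qquad T:=\sqrt v\,(\log L)^{1/4},\qquad
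p:=\exp\big(-(\log L)^{2/3}\big).
$$
Tile $\ZZ^d$ by cubes $B$ of side $\ell$, and let $B^+$ be the concentric cube
of side $3\ell$. The \emph{blocks} are the tiles with
$B^+\subset\Lambda(4\delta L)$. They lie in every $Q_j$ and form a cubic array
$\cB$ of side $m$, where $m\ell=(1-8\delta+o(1))L$. Define the seminorm
$$
\|\phi\|_B:=\min_{t\in\RR}\Big(\ell^{-d}\sum_{x\in B^+}(\phi_x-t)^2\Big)^{1/2}.
$$
A block $B$ is called
\begin{itemize}
\item \emph{rough} if $\|\phi\|_B>\delta T$;
\item \emph{low} if $|\phi_x|\le2T$ for at least half of the sites $x\in B$;
\item \emph{dense} if it contains at least $p\ell^d/16$ contacts.
\end{itemize}
Let $k:=\lceil m^{d-1}/\log L\rceil$, and let $\cW$ be the event that at least
$3k$ blocks are rough or low. By the choice of $\ell$,
\begin{equation}\label{klarge}
k\ge L^{d-1-\gamma/10}.
\end{equation}
Finally let $\Omega:=\bigcap_{B\in\cB}\Omega(B,p\ell^d/16)$. Since
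$p^2\ell^d\ge L^c$, Lemma~\ref{tilt} shows that $\PP(\Omega)\to1$.

\begin{lemma}\label{wall}
Let $\EE_j$ denote the average over the disorder in $Q_j$. Then
$$
\EE_j\big[1_\Omega Z(A_j\cap\cW)\big]\le e^{-k}Z_j(A_j).
$$
\end{lemma}

\begin{proof}
Fix the field outside $Q_j$ so that (A3) holds. Let $\bP'$ be the conditional
law of the free field and $\bE'$ its expectation. It suffices to show that
\begin{equation}\label{goal}
\bE'\Big[1_{\cW}\,\EE_j\big[1_\Omega W(\cC\cap Q_j)\big]\Big]\le e^{-k}.
\end{equation}
The inner expectation is always at most $1$. On $\cW$ there are $k$ dense
blocks, or $k$ rough blocks, or $k$ blocks that are low but not dense. We treat
these cases in turn.

\emph{Dense blocks.} If $k$ blocks are dense, then Lemma~\ref{tilt} and the
independence of the disorder in different blocks bound the inner expectation by
$\exp(-ckp^2\ell^d)\le\exp(-kL^c)$.

\emph{Rough blocks.} Fix $k$ blocks and write $\phi=u_j+\psi$ as in (G1). By
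(A3) and (G4), $\|u_j\|_B\le C\ell L^{-1/3}\le1$. Let $F(\psi)$ be the sum of
$\|\psi\|_B$ over the $k$ blocks. By (G3), $\bE'F\le Ck\sqrt v=o(kT)$. Moreover,
$F$ is a seminorm, and the cubes $B^+$ have bounded overlap. So (P) and the
Cauchy--Schwarz inequality give $F(\psi)^2\le Ck\ell^{2-d}\en(\psi)$. If all $k$
blocks are rough, then $F(\psi)\ge k(\delta T-1)$. By (G2) this has probability
at most
$$
\exp\big(-ckT^2\ell^{d-2}\big)\le\exp\big(-ck(\log L)^{3/2}\big).
$$

\emph{Low blocks that are not dense.} Fix $k$ blocks with union $U$, and put
$$
X_x:=\tfrac p2\big(1_{\{|\phi_x|\le2T\}}-\tfrac14\big)-\chi_x .
$$
Let $s:=\lceil\sqrt\ell\,\rceil$ and split $U$ into $R:=(2s+2)^d$ classes
according to the residues of the coordinates modulo $2s+2$. The cubes of radius
$s$ around the sites of one class lie in $Q_j$. They are disjoint and not
adjacent to each other. Given the field outside these cubes, the values at their
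centres are therefore independent Gaussian variables. By (G3) their variances
lie in $[cv,Cv]$. There are two possibilities for a centre $x$.

If the conditional mean of $\phi_x$ lies in $[-4T,4T]$, then a contact has
conditional probability at least $cv^{-1/2}e^{-CT^2/v}\ge p$. So the conditional
expectation of $e^{X_x}$ is at most $e^{p/2}(1-p/2)\le1$. Otherwise
$|\phi_x|\le2T$ has conditional probability at most $e^{-cT^2/v}\le\frac18$. So
the conditional expectation of $e^{X_x}$ is at most $e^{-p/8}(1+p/8)\le1$.

It follows that $\bE'\exp(\sum_xX_x)\le1$ when the sum runs over one class. By
H\"older's inequality, $\bE'\exp(R^{-1}\sum_{x\in U}X_x)\le1$. A block that is
low but not dense has $\sum_{x\in B}X_x\ge p\ell^d/16$. The probability that all
$k$ blocks are of this kind is thus at most
$\exp(-kp\ell^d/(16R))\le\exp(-kL^c)$.

There are at most $L^{dk}$ ways to choose $k$ blocks. So the left hand side of
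\eqref{goal} is at most $3L^{dk}\exp(-ck(\log L)^{3/2})\le e^{-k}$.
\end{proof}

For $\varepsilon\in(0,\frac12)$ and $M>0$ consider the disjoint events
$$
E_N^\pm(\varepsilon,M):=\big\{\#\{x\in\Lambda_N\mid\pm\phi_x>M\}\ge(1-\varepsilon)N^d\big\}.
$$

\begin{theorem}\label{critical}
For all $\varepsilon\in(0,\frac12)$ and $M>0$,
$$
\lim_{L\to\infty}\av_{\Lambda_L,0}\big(E_L^+(\varepsilon,M)\cup E_L^-(\varepsilon,M)\big)=1 .
$$
\end{theorem}

\begin{proof}
The event $\Omega':=\{\max_\Lambda W_x\le L^{d+1}\}$ has probability at least
$1-1/L$, by Markov's inequality. Note that $Z_j(A_j)$ does not depend on the
disorder in $Q_j$. So Lemmas~\ref{surgery} and~\ref{wall} and \eqref{klarge}
give
\begin{align*}
\EE\big[1_{\Omega\cap\Omega'}\,\mu(A_j\cap\cW)\big]
&\le e^{2L^{d-1-\gamma/5}}\,\EE\Big[\frac{1_\Omega Z(A_j\cap\cW)}{Z_j(A_j)}\Big]\\
&\le\exp\big(2L^{d-1-\gamma/5}-L^{d-1-\gamma/10}\big).
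\end{align*}
We sum over $j$ and use Proposition~\ref{shell}. This shows that $\cW$ is
negligible.

Call a block \emph{regular} if it is neither rough nor low. Let $B$ be regular,
and let $t$ be the minimizer in the definition of $\|\phi\|_B$. Then
$|\phi_x-t|\le T/2$ for all but $4\delta^2\ell^d$ sites of $B^+$. Since $B$ is
not low, $|t|>3T/2$. With $\sigma_B:=\operatorname{sign}t$ we obtain
\begin{equation}\label{regular}
\sigma_B\phi_x>T\quad\mbox{for all but }4\delta^2\ell^d\mbox{ sites }x\in B^+ .
\end{equation}
In particular, neighbouring regular blocks have the same sign.

Suppose that $\cW$ does not occur, and let $U\subset\cB$ be the set of regular
blocks with $\sigma_B=1$. Every edge of the array $\cB$ that leaves $U$ ends in
one of the fewer than $3k$ blocks that are not regular. By (I), either $U$ or
its complement has at most $Ck^{d/(d-1)}=o(m^d)$ elements. So all but $o(m^d)$
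blocks are regular with one and the same sign. By \eqref{regular}, either
$\phi>T$ or $\phi<-T$ on at least
$$
\big((1-4\delta^2)(1-8\delta)^d-o(1)\big)L^d
$$
sites. As $T\to\infty$ and $\delta$ can be chosen arbitrarily small, the theorem
follows.
\end{proof}

\section{A symmetry breaking result for the disordered pinning model}\label{result}

We now combine Theorem~\ref{critical} with the monotonicity of
Section~\ref{signs}. The argument is a block renormalization of the type used by
Deuschel and Pisztora \cite{DP}. For fixed $M$, the \emph{weight} $w(K)$ of an
open cluster $K$ is the number of $x\in K$ with $\rho_x>M$. For a cube $B$, let
$\cG(B,\varepsilon)$ be the event that the open edges inside $B$ form a cluster
of weight at least $(1-\varepsilon)|B|$. This event is increasing in
$(\rho,\eta)$, and $\cG(\Lambda_N,\varepsilon)$ implies
$E_N^+(\varepsilon,M)\cup E_N^-(\varepsilon,M)$.

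\begin{theorem}\label{main}
Let $d\ge2$, and let the substrate be as in Section~\ref{setup}. For all
$\varepsilon\in(0,\frac12)$ and $M>0$ there are $h_0>0$, $c>0$ and $N_0$ such
that
\begin{equation}\label{mainineq}
\av_{\Lambda_N,h}\big(\cG(\Lambda_N,\varepsilon)\big)\ge1-e^{-cN^{d-1}}
\qquad\mbox{for }h\le h_0,\ N\ge N_0 .
\end{equation}
In particular, for every $h\le h_0$ and $\PP$-almost every realization of the
disorder,
$$
\lim_{N\to\infty}\mu_{\Lambda_N,h}\big(E_N^+(\varepsilon,M)\big)
=\lim_{N\to\infty}\mu_{\Lambda_N,h}\big(E_N^-(\varepsilon,M)\big)=\frac12 .
$$
\end{theorem}

\begin{proof}
\emph{One box.} Let $Y:=\sum_{x\in\Lambda_L}\sigma_x1_{\{\rho_x>M\}}$. Since
Theorem~\ref{critical} holds for every $\varepsilon$, we have
$L^{-2d}\,\av_{\Lambda_L,0}(Y^2)\to1$. Given $(\rho,\eta)$, the expectation of
$Y^2$ is $\sum_Kw(K)^2\le L^d\max_Kw(K)$. Hence $L^{-d}\max_Kw(K)\to1$ in
$\av_{\Lambda_L,0}$-probability.

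Put $\varepsilon':=2^{-d-2}\varepsilon$. Let $q>0$ be a small number, to be
chosen in terms of $d$ and $\varepsilon$ below. We fix an even $L$ such that
\begin{equation}\label{onebox}
\av_{\Lambda_L,h}\big(\cG(\Lambda_L,\varepsilon')^c\big)<q^{3^d}
\end{equation}
holds for $h=0$. The left hand side is continuous in $h$ by dominated
convergence, and it is nondecreasing by Lemma~\ref{mono}. So there is $h_0>0$
such that \eqref{onebox} holds for all $h\le h_0$. Fix such an $h$.

\emph{Many boxes.} Let $m:=\lfloor2N/L\rfloor-1$. For $z\in\Lambda_m$ let
$$
B_z:=\tfrac L2\big(z-(1,\dots,1)\big)+\Lambda_L\subset\Lambda_N .
$$
Call $z$ \emph{good} if $\cG(B_z,\varepsilon')$ occurs, and \emph{bad}
otherwise. Every $F\subset\Lambda_m$ has a subset $F'$ with
$|F'|\ge3^{-d}|F|$ whose elements are congruent modulo $3$. The boxes $B_z$,
$z\in F'$, are disjoint and not adjacent. So the pinning measure on their union
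is a product measure, and its factors depend on independent parts of the
disorder. Lemma~\ref{mono} and \eqref{onebox} give
\begin{equation}\label{peierls}
\av_{\Lambda_N,h}(\mbox{all }z\in F\mbox{ are bad})\le q^{|F|}.
\end{equation}

For $D\subset\Lambda_m$ put $g(D):=\min\{|D|^{d/(d-1)},m^d\}$. Let $X$ be the
sum of $g(D)$ over the $*$-components $D$ of the set of bad sites. We have
$g(D)/m\le|D|$, and thus $e^{g(D)/m}-1\le|D|^2e^{|D|}/m$. Expand
$e^{X/m}=\prod_D(1+(e^{g(D)/m}-1))$ and apply \eqref{peierls} to each family of
disjoint sets. This gives
$$
\av_{\Lambda_N,h}\big(e^{X/m}\big)
\le\exp\Big(\frac1m\sum_D|D|^2(eq)^{|D|}\Big)\le\exp\big(C_1qm^{d-1}\big).
$$
Here the sum runs over all nonempty $*$-connected $D\subset\Lambda_m$. The last
step holds with $C_1=C_1(d)$ for small $q$, because there are at most $m^dC^i$
such sets of size $i$.

For a bad $*$-component $D$, let $\widehat D$ be the complement in $\Lambda_m$
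of a largest connected component of $\Lambda_m\setminus D$ (or $\Lambda_m$, if
$D=\Lambda_m$). The other components have at most $m^d/2$ sites each, and
together at most $2d|D|$ edges leave them. So (I) gives
$|\widehat D|\le C_2g(D)$ with $C_2=C_2(d)$. We choose
$q\le\varepsilon'/(2C_1C_2)$. Then $C_2X\le\varepsilon'm^d$ except with
probability at most $\exp(-\varepsilon'm^{d-1}/(2C_2))$.

Assume that $C_2X\le\varepsilon'm^d$. Then at least $(1-\varepsilon')m^d$ sites
lie in none of the sets $\widehat D$. These sites are good, and no bad
$*$-component separates two of them. By (S) they are joined by paths of good
sites. If $z$ and $z'$ are good neighbours, then $B_z\cap B_{z'}$ has $L^d/2$
sites. Since $\varepsilon'<\frac14$, the large clusters in the two boxes meet.
Hence a single open cluster contains the large clusters of
$(1-\varepsilon')m^d$ boxes. The cubes of side $L/2$ in the lowest corners of
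these boxes are disjoint. Counting sites in them, we see that this cluster has
weight at least
$$
(1-\varepsilon')m^d\,(1-2^d\varepsilon')(L/2)^d\ge(1-\varepsilon)N^d
$$
for large $N$. This proves \eqref{mainineq}.

The error terms in \eqref{mainineq} are summable, so
$\mu_{\Lambda_N,h}(E_N^+\cup E_N^-)\to1$ almost surely. The two events are
disjoint, and by symmetry they have the same probability.
\end{proof}

The field is centred under $\mu_{\Lambda,h}$, so the next statement is about its
covariances.

\begin{corollary}\label{lro}
Let $h\le h_0$, with $h_0$ as in Theorem~\ref{main}. Then for all
$x,y\in\ZZ^d$,
$$
\lim_{\Lambda\uparrow\ZZ^d}\av_{\Lambda,h}(\sigma_x\sigma_y)\ge1-2\varepsilon,
\qquad
\lim_{\Lambda\uparrow\ZZ^d}\av_{\Lambda,h}(\phi_x\phi_y)\ge(1-2\varepsilon)M^2,
$$
where the second limit is taken in $[0,\infty]$.
\end{corollary}

\begin{proof}
Write $x\leftrightarrow y$ if $x$ and $y$ lie in the same open cluster. For
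$x,y\in\Lambda$, the two expectations equal those of
$1_{\{x\leftrightarrow y\}}$ and of $\rho_x\rho_y1_{\{x\leftrightarrow y\}}$. By
Lemma~\ref{mono} they increase with $\Lambda$. So it suffices to show that
$$
\pi(x,y):=\sup_\Lambda\av_{\Lambda,h}(x\leftrightarrow y,\ \rho_x>M,\ \rho_y>M)\ge1-2\varepsilon .
$$
The function $\pi$ is translation invariant. On $\cG(\Lambda_N,\varepsilon)$ the
event in its definition occurs for at least $(1-2\varepsilon)N^d-O(N^{d-1})$ of
the $N^d$ pairs $(x+z,y+z)$ with $x+z\in\Lambda_N$. Take expectations, divide by
$N^d$ and let $N\to\infty$.
\end{proof}

Let us compare these results with those of Giacomin and Lacoin \cite{GL2}, who
treat the model \eqref{model} for $d\ge3$ under exponential moment assumptions.
Their statement \eqref{height} says that, for given $\varepsilon$ and small
$h>0$, the ratio $|\phi_x|/u_h$ lies within $\varepsilon$ of $1$ at all but a
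fraction $\varepsilon$ of the sites, with probability tending to one. This
identifies the height, which we do not, but it carries no information on the
sign. Together with Theorem~\ref{main} it shows that either $\phi_x/u_h$ is
close to $1$ at all but a fraction $2\varepsilon$ of the sites, or the same
holds with $-1$. Each alternative has limiting probability $\frac12$. Our proof
does not use \eqref{height} or the free energy estimates of \cite{GL1,GL2,La},
and it includes the case $d=2$.

\begin{rem}
\begin{itemize}
\item[(a)] The range of interest in Theorem~\ref{main} is $0<h\le h_0$. For the
model \eqref{model} it lies inside the localized phase \cite{GL1,La}.
Corollary~\ref{lro} shows that the decay of covariances known for homogeneous
pinning \cite{Ve} is destroyed there by arbitrarily weak disorder.
\item[(b)] We obtain $h_0$ from a continuity argument and have not tried to
estimate it. We make no claim about the decay of correlations once the
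interface is conditioned to lie on a given side.
\end{itemize}
\end{rem}

\end{document}
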